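\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ex}{Example}

\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\po}{P_\omega}
\newcommand{\eo}{E_\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ot}{\overline{\tau}}
\newcommand{\oW}{\overline{W}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Exact persistence asymptotics for Sinai's walk]{Exact persistence asymptotics for additive functionals of Sinai's walk}
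\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinai's walk, additive functional, persistence probability, exact asymptotics, Skorokhod embedding, phase transition}

\begin{document}

\begin{abstract}
Let $(S_n)_{n\ge0}$ be Sinai's walk and $\theta=\frac{3-\sqrt5}{2}$. Devulder showed that $\sum_{k=0}^nf(S_k)$ stays positive up to time $N$ with annealed probability $(\log N)^{-\theta+o(1)}$, for elliptic environments and sign-preserving functions $f$ of moderate growth. We prove that this probability is asymptotic to $K(\log N)^{-\theta}$, with $0<K<\infty$ and with a rate of convergence. Ellipticity is replaced by a moment of order $p>2$, and $|f(x)|$ may grow or decay like $\exp(\pm|x|^\gamma)$ for any $\gamma<1/2$. For a distant barrier we obtain an explicit universal scaling function. The threshold $1/2$ cannot be raised: for $f(x)=\sgn(x)\exp(|x|^\gamma)$ with $\gamma>1/2$, in an elliptic environment, the persistence exponent is $1/2$ instead of $\theta$.
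\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ random variables in $(0,1)$, and write $\eta$ for the law of this environment. Under the {\it quenched law} $\po$, the walk $(S_n)_{n\ge0}$ is the Markov chain started at $0$ with transitions
\[
\po(S_{n+1}=x+1\mid S_n=x)=\omega_x=1-\po(S_{n+1}=x-1\mid S_n=x).
\]
Averaging over $\omega$ gives the {\it annealed law} $\PP=\int\po\,\eta(\mathrm d\omega)$. The corresponding expectations are $\eo$ and $\E$. Put $\xi_x:=\log\frac{1-\omega_x}{\omega_x}$. Our standing hypothesis is
\begin{equation}\label{hyp}
\E\xi_0=0,\qquad \sigma^2:=\E\xi_0^2>0,\qquad \E|\xi_0|^p<\infty\ \text{ for some }p>2 .
\end{equation}
The walk is then recurrent (Solomon \cite{Solomon}). It is named after Sinai \cite{Sinai82}, who found that $S_n$ is of order $(\log n)^2$. The environment is called {\it elliptic} when $\xi_0$ is bounded.

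Given $f:\Z\to\R$ and $u\le0$, we study
\[
A_n:=\sum_{k=0}^nf(S_k),\qquad p_u(N):=\PP\big(A_n>u\ \ \forall\,1\le n\le N\big).
\]
Let $\theta:=\frac{3-\sqrt5}2$ and $\theta':=\frac{3+\sqrt5}2$. Devulder \cite[Theorem 1.1]{Devulder} proved that
\begin{equation}\label{old}
p_u(N)=(\log N)^{-\theta+o(1)}
\end{equation}
when the environment is elliptic, $f(x)$ has the sign of $x$, $|f|\ge1$ away from $0$, and $|f(x)|\le\exp(|x|^{o(1)})$. We consider the wider class of functions such that
\begin{equation}\label{hypf}
f(0)=0,\qquad xf(x)>0\quad\text{and}\quad\big|\log|f(x)|\big|\le C_f|x|^\gamma\quad\text{for all }x\ne0,
\end{equation}
for some $C_f<\infty$ and some $\gamma\in(0,1/2)$. To state our main result, set
\[
\kappa:=\frac14+\frac{7\sqrt5}{60},\qquad \Phi(x):=\kappa\,x^{-\theta}+\Big(\frac12-\kappa\Big)x^{-\theta'},\quad x\ge1 .
\]

\begin{theo}\label{main}
Assume \eqref{hyp} and \eqref{hypf}. There is $\delta>0$ with the following properties.

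{\rm(i)} For every $u\le0$ there is a constant $K(u)\in(0,\infty)$ such that, as $N\to\infty$,
\[
\PP\left(\sum_{k=0}^nf(S_k)>u\quad\forall\,1\le n\le N\right)
=\frac{K(u)+O\big((\log N)^{-\delta}\big)}{(\log N)^{\frac{3-\sqrt5}{2}}}.
\]

{\rm(ii)} As $u\to-\infty$, uniformly in $N\ge u^2$,
\[
p_u(N)=\Phi\Big(\frac{\log N}{\log|u|}\Big)\Big(1+O\big((\log|u|)^{-\delta}\big)\Big).
\]
In particular $K(u)\sim\kappa(\log|u|)^\theta$ as $u\to-\infty$, whatever $f$ and $\eta$ are.
\end{theo}

The restriction $\gamma<1/2$ reflects a change of exponent.

\begin{theo}\label{fast}
Assume \eqref{hyp} and that $\xi_0$ is bounded. Let $f(x)=\sgn(x)\exp(|x|^\gamma)$, where $\gamma>1/2$ and $\sgn(0)=0$. Then for every $u\le0$, as $N\to\infty$,
\[
p_u(N)=(\log N)^{-1/2+o(1)}.
\]
\end{theo}

In persistence problems, the exponent is often known well before the exact asymptotics; see the survey \cite{AS}. For integrals of ordinary random walks, the order $N^{-1/4}$ is due to Sinai \cite{Sinai92} and, for general steps, to Dembo, Ding and Gao \cite{DDG}. An equivalent was then obtained by Vysotsky \cite{Vysotsky} for special classes of walks, and by Denisov and Wachtel \cite{DW} under a moment of order larger than $2$. Berger, B\'ethencourt and Tardif \cite{BBT} treat additive functionals of one-dimensional Markov processes, assuming positive recurrence or regular variation of the excursions. Sinai's walk is outside their framework, and it is not even Markovian under $\PP$. For the persistence of the walk itself in a correlated environment, see \cite{ADGP}. To our knowledge, \eqref{old} is the most precise previous result on $p_u(N)$.

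The number $\theta$ was predicted by Le Doussal, Monthus and Fisher \cite{LMF}. Cheliotis \cite{Cheliotis} proved that the bottom of the central valley of a two-sided Brownian motion keeps its sign over the range of depths $[1,x]$ with probability $2\Phi(x)$. So the function $\Phi$ comes from these two papers, and our contribution is to carry it over to the walk without loss. The transfer in \cite{Devulder} uses the Koml\'os--Major--Tusn\'ady coupling, a pronounced change of sign for the upper bound, and a prescribed initial piece of environment for the lower bound. Each of the last two costs a small power of $\log N$. We keep from \cite{Devulder} the principle that persistence is decided by a sign attached to the potential. We make the comparison one dyadic scale at a time, using a Skorokhod embedding, and show that the relative errors are summable.

\begin{ex}
Theorem \ref{main} applies to $f(x)=\sgn(x)|x|^\alpha$, $x\neq0$, for every real $\alpha$. In particular ($\alpha=1$), the running average of Sinai's walk stays positive up to time $N$ with probability asymptotic to $K(\log N)^{-\theta}$. The same holds ($\alpha=0$), with its own constant, for the difference between the occupation times of the two half-lines.
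\end{ex}

\begin{ex}
For $f(x)=\sgn(x)\exp(|x|^\gamma)$ and an elliptic environment, the persistence exponent is $\theta=0.381\ldots$ if $0<\gamma<1/2$, and $1/2$ if $\gamma>1/2$.
\end{ex}

We do not treat the critical value $\gamma=1/2$, and we have no closed formula for $K(u)$ at fixed $u$.

Section \ref{sec:prel} sets up the coupling and states two Brownian estimates. Theorem \ref{main} is proved in Section \ref{sec:main} and Theorem \ref{fast} in Section \ref{sec:fast}; both sections begin with a sketch. The lemmas on Brownian motion are proved in Section \ref{sec:lemmas}.

The letters $c,C$ stand for positive constants that may change from line to line. They may depend on $\eta$, on $f$ and on the parameters $\beta,\e$ introduced below. They do not depend on $u$ unless we write $C_u$. A quantity indexed by $a\to\infty$ is {\it negligible} if it is $O(a^{-j})$ for every $j$, and an event is negligible if its probability is. The {\it range} of a function on an interval is its maximum minus its minimum.

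\section{Preliminaries}\label{sec:prel}

\subsection{Potential}
Define $V:\Z\to\R$ by $V(0)=0$ and $V(x)-V(x-1)=\xi_x$. Under $\po$, $S$ is the walk on the network in which the edge $\{x,x+1\}$ has conductance $e^{-V(x)}$. Its reversible measure, and the resistance between $0$ and $x\ne0$, are
\[
\pi(x):=e^{-V(x-1)}+e^{-V(x)},\qquad R(x):=\sum_{x\wedge0\le y<x\vee0}e^{V(y)}.
\]
Let $\tau(x)$ be the hitting time of $x$, and $\ot_k:=\tau(k)\wedge\tau(-k)$. We use the following standard facts on networks \cite[Chapter 2]{LP}. First,
\begin{equation}\label{ruin}
\po[\tau(y)<\tau(x)]=\frac{R(x)}{R(x)+R(y)}\qquad\text{if }xy<0 .
\end{equation}
Next, the excursions of $S$ away from $0$ are i.i.d.\ under $\po$. Let $Y_x$ be the number of visits to $x\ne0$ during one of them. Given $Y_x\ge1$, it is geometric with mean $\pi(x)R(x)$, and
\begin{equation}\label{exc}
\po(Y_x\ge1)=\frac1{\pi(0)R(x)},\qquad \eo Y_x=\frac{\pi(x)}{\pi(0)},\qquad \eo Y_x^2\le2\pi(0)R(x)(\eo Y_x)^2 .
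\end{equation}

Let $\e\in(0,1)$, to be chosen in each of the next two sections, and put $\ell_k:=k^{1/(2+\e)}$.

\begin{lemma}\label{conf}
As $k\to\infty$, outside a negligible event, $\ot_k>e^{5\ell_k}$ and $V$ has range at least $6\ell_k$ on each of $[0,k]$ and $[-k,0]$.
\end{lemma}

\begin{proof}
For large $k$, $[1,k-1]$ contains at least $c\ell_k^\e$ disjoint intervals of length $\lceil\ell_k^2\rceil$. By the central limit theorem, $V$ increases by at least $6\ell_k$ across any one of them with probability at least $c$. So outside a negligible event there are $1\le x<y<k$ with $V(y)-V(x)\ge6\ell_k$, and $1\le x'<y'<k$ with $V(-y')-V(-x')\ge6\ell_k$.

By reversibility, the walk started at $x$ jumps from $y$ to $y+1$ at any given step with probability at most $e^{-V(y)}/\pi(x)\le e^{-6\ell_k}$. Likewise, the walk started at $-x'$ jumps from $-y'+1$ to $-y'$ at any given step with probability at most $e^{-V(-y')}/\pi(-x')\le e^{-6\ell_k}$. The strong Markov property at $\tau(x)$ and $\tau(-x')$ gives $\po(\ot_k\le e^{5\ell_k})\le2e^{-\ell_k}$.
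\end{proof}

\subsection{Embedding}\label{sub:emb}
Let $W_+,W_-$ be standard Brownian motions on $[0,\infty)$ and let $(U_n)_{n\ge1}$ be uniform variables on $[0,1]$, all independent. By the Skorokhod embedding theorem \cite[Section VI.5]{RY}, there is a stopping time $T_1^\pm$ of $W_\pm$ such that $W_\pm(T_1^\pm)$ has the law of $\pm\xi_0$ and $\E T_1^\pm=\sigma^2$. Iterating the stopping rule gives times $0=T_0^\pm\le T_1^\pm\le\cdots$ that cut $W_\pm$ into i.i.d.\ pieces. We realize the environment and the walk by
\[
V(\pm k):=W_\pm(T_k^\pm),\quad k\ge0,\qquad S_{n+1}:=S_n-1+2\cdot\un_{\{U_{n+1}\le\omega_{S_n}\}}.
\]
From now on $\PP$ is the probability on this space, and $\po$ is the conditional probability given $(W_+,W_-)$.

Let $\cH_k$ be generated by all the $U_n$ and by the first $k$ pieces of $W_+$ and of $W_-$. The path of $S$ stopped at $\ot_k$ is $\cH_k$-measurable. The processes $W_\pm(T_k^\pm+\cdot)-W_\pm(T_k^\pm)$ are independent Brownian motions, independent of $\cH_k$. Let $M_k$ be the larger of the ranges of $W_+$ on $[T_{k-1}^+,T_k^+]$ and of $W_-$ on $[T_{k-1}^-,T_k^-]$, and let
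\[
Z_k:=\max_\pm\ \sup_{s\le T_k^\pm}|W_\pm(s)|.
\]
The martingale $W_\pm(\cdot\wedge T_1^\pm)$ is bounded in $L^2$. Hence $\E M_1^p<\infty$ by Doob's inequality, and $M_1$ is bounded if $\xi_0$ is.

We measure time on a logarithmic scale. For $u\in[-\infty,0]$, $\ell\ge0$ and integers $k\ge0$, set
\[
\cP_u(\ell):=\{A_n>u\ \ \forall\,1\le n\le e^\ell\},\qquad
\cQ_k:=\{A_n>u\ \ \forall\,1\le n\le\ot_k\wedge e^{\ell_k}\}.
\]
Thus $p_u(N)=\PP[\cP_u(\log N)]$. The events $\cQ_k$ decrease with $k$, and
\begin{equation}\label{Q}
\cQ_k\in\cH_k,\qquad \cP_u(\ell_k)\subset\cQ_k\subset\cP_u(\ell_k)\cup\{\ot_k\le e^{\ell_k}\}.
\end{equation}

\subsection{Barriers}
Let $w$ be a continuous unbounded function on $[0,\infty)$ with $w(0)=0$. Write $\overline w$ and $\underline w$ for its running maximum and minimum, and define its {\it barrier at depth} $\ell\ge0$ by
\begin{equation}\label{rho}
\rho_w(\ell):=\inf_{s\ge0}\max\{\overline w(s),\,\ell+\underline w(s)\}.
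\end{equation}
The two terms are monotone in $s$, in opposite directions. So $\rho_w(\ell)=\overline w(s)$, where $s$ is the first time at which the range of $w$ on $[0,s]$ equals $\ell$. By \eqref{rho}, $\rho_w$ is nondecreasing and $1$-Lipschitz, $\rho_w(0)=0$, and $|\rho_w-\rho_{\tilde w}|\le\|w-\tilde w\|_\infty$. Put
\[
\rho_\pm:=\rho_{W_\pm},\qquad\Delta:=\rho_--\rho_+ .
\]
Then $\Delta$ is $1$-Lipschitz and $\Delta(0)=0$. Comparing the two barriers is Kesten's way \cite{Kesten} of deciding on which side of $0$ the bottom of the central valley lies. For $0<a\le b$, let
\[
\Pi(a,b):=\{\Delta(\ell)>0\ \ \forall\,\ell\in(a,b]\},\qquad\mu(a,b):=\min_{[a,b]}\Delta .
\]
Note that $\Pi(a,a)$ is the whole space.

The next two lemmas are proved in Section \ref{sec:lemmas}. Part (a) of the first one is Cheliotis' formula \cite{Cheliotis}, in terms of $\Delta$. We derive it again because we also need the conditional statements (b) and (c).

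\begin{lemma}\label{sign}
{\rm(a)} For $0<a<L$, $\PP[\Pi(a,L)]=\Phi(L/a)$.

{\rm(b)} For $k\ge0$, $E\in\cH_k$ and $1\le a\le L$,
\[
\PP[E\cap\Pi(a,L)]\le CL^{-\theta}\,\E\big[\un_E(a+Z_k)^\theta\big].
\]

{\rm(c)} In the setting of {\rm(b)}, there is a finite number $K(E,a)$, not depending on $L$, such that
\[
\big|L^\theta\PP[E\cap\Pi(a,L)]-K(E,a)\big|\le CL^{-\theta}\,\E\big[(a+Z_k)^{2\theta}\big].
\]
\end{lemma}

\begin{lemma}\label{tie}
For $0<a\le b$, $y>0$ and $k\ge0$,
\[
\PP\big(|\mu(a,b)|\le y\mid\cH_k\big)\le C\Big(\frac{y+Z_k}a\Big)^{9/10}.
\]
\end{lemma}

Since $\kappa>1/2$, we also have
\begin{equation}\label{Phibounds}
\tfrac12x^{-\theta}\le\Phi(x)\le\kappa x^{-\theta},\qquad x\ge1 .
\end{equation}

\section{Proof of the exact asymptotics}\label{sec:main}

\subsection{Sketch of the proof}
The walk needs about $e^{\rho_\pm(\ell)}$ excursions to spend time $e^\ell$ on the side $\pm$. So the sign of $\Delta(\log n)$ gives the sign of $A_n$, unless $|\Delta(\log n)|$ is below a tolerance. For $\log n$ of order $a$, a tolerance of order $r=a^{1-\beta}$ absorbs both the steps of $V$ and the values of $\log|f|$. It follows that, between the scales $a$ and $2a$, persistence agrees with $\Pi(a,2a)$ unless $|\mu(a,2a)|=O(r)$ (Subsections \ref{sub:good} and \ref{sub:bad}).

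Such a near tie has probability about $r/a$, which may be far larger than $a^{-\theta}$. However, it remains just as unlikely given the environment up to scale $r$. Persistence together with a near tie therefore costs about $r^{-\theta}(r/a)$, which is smaller than $a^{-\theta}$ by a power of $a$ because $\theta<1$ (Subsection \ref{sub:proba}). In Subsection \ref{sub:end} we add up these errors over dyadic scales. This gives an upper bound of the right order, then (ii), then (i).

\subsection{Random walk in a good environment}\label{sub:good}
Throughout this section \eqref{hyp} and \eqref{hypf} hold. Fix $\beta\in(0,1/2)$ so small that
\begin{equation}\label{beta}
p(1-\beta)\ge2+\beta,\qquad(2+\beta)\gamma<1-\beta,
\end{equation}
and take $\e:=\beta/10$. To a real number $a$ we attach $r:=a^{1-\beta}$ and $m:=\lfloor a^{2+\e}\rfloor$. ``Large $a$'' will mean larger than a constant not depending on $u$. For large $a$,
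\begin{equation}\label{sizes}
\tfrac56a<\ell_m\le a,\qquad r^2+1\le m\le e^r,\qquad e^{-r}\le|f(x)|\le e^r\quad\text{for }0<|x|\le m .
\end{equation}
The event $\cG(a)$ that the environment is {\it good} is defined by two conditions: $M_k\le r$ for all $1\le k\le m$, and the range of $W_\pm$ on $[0,T_m^\pm]$ exceeds $5a$ for both signs. Let $O_\pm(n):=\#\{k\le n:\pm S_k>0\}$.

The next lemma rests on the usual moment bounds for excursions, as in \cite{Revesz}.

\begin{lemma}\label{quenched}
For large $a$, on $\cG(a)$, the following holds with $\po$-probability at least $1-Cae^{-r}$: for both signs and all integers $1\le n\le e^{4a}$,
\begin{equation}\label{occ}
\pm\Delta(\log n)>15r\quad\Longrightarrow\quad O_\mp(n)<ne^{-3r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_\pm(\ell)$ be the least $j$ such that the first $j$ excursions contain at least $e^\ell$ visits to $\{x:\pm x>0\}$. Fix a sign and an integer $\ell\in[0,5a]$, and put $t:=\rho_\pm(\ell)$. Let $s$ be the first time at which the range of $W_\pm$ equals $\ell$. Then $W_\pm([0,s])=[t-\ell,t]$. On $\cG(a)$ we have $s<T_m^\pm$ and $1\le\pi(0)\le2e^r$.

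\smallskip\noindent{\bf First step:} $\po[\log\nu_\pm(\ell)<t-2r]\le3e^{-r}$.

We may assume $t>2r$. Choose $s_1\le s$ with $W_\pm(s_1)=t$, and $x<m$ with $T_x^\pm\le s_1<T_{x+1}^\pm$. Then $V(\pm x)\ge t-r>0$, so $x\ge1$, and $V(\pm k)\ge t-\ell$ for $0\le k\le x$. Let $z:=x+1$ if the sign is $+$, and $z:=-x$ otherwise. In both cases $R(z)\ge e^{t-r}$, and $\pi\le2e^{\ell-t}$ at the sites strictly between $0$ and $z$.

By \eqref{exc}, an excursion reaches $z$ with probability at most $e^{r-t}$, and its mean number of visits to the sites strictly between $0$ and $z$ is at most $2me^{\ell-t}$. A union bound and Markov's inequality give
\[
\po[\nu_\pm(\ell)\le j]\le je^{r-t}+2mje^{-t}\le3je^{r-t}.
\]
Take $j=\lfloor e^{t-2r}\rfloor$.

\smallskip\noindent{\bf Second step:} $\po[\log\nu_\pm(\ell)>t+5r]\le16e^{-r}$.

Choose $s_2\le s$ with $W_\pm(s_2)=t-\ell$, and $1\le y\le m$ with $T_{y-1}^\pm\le s_2\le T_y^\pm$. Then $V(\pm y)\le t-\ell+r$, and $V(\pm k)\le t+r$ for $0\le k\le y$. With $z:=\pm y$, this gives $\pi(z)\ge e^{\ell-t-r}$ and $R(z)\le e^{t+2r}$.

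Let $j:=\lceil e^{t+4r}\rceil$. By \eqref{exc}, the number of visits to $z$ in the first $j$ excursions has mean $j\pi(z)/\pi(0)\ge\frac12e^{\ell+2r}\ge2e^\ell$. By \eqref{exc} and Chebyshev's inequality, it is less than half its mean with probability at most $8\pi(0)R(z)/j\le16e^{-r}$.

\smallskip\noindent{\bf Third step:} conclusion.

The functions $\nu_\pm$ are nondecreasing and the $\rho_\pm$ are $1$-Lipschitz. So, by a union bound over the integers $\ell\le5a$, with $\po$-probability at least $1-Cae^{-r}$ we have $|\log\nu_\pm-\rho_\pm|\le6r$ on the whole interval $[0,4a]$. Suppose this holds, and let $\ell=\log n\le4a$ satisfy $\Delta(\ell)>15r$. Then $\ell>15r$ and
\[
\log\nu_-(\ell-3r)\ge\rho_-(\ell)-9r>\rho_+(\ell)+6r\ge\log\nu_+(\ell).
\]
Thus the first $\nu_+(\ell)$ excursions last at least $n$ steps, and they contain fewer than $ne^{-3r}$ visits to negative sites. Hence $O_-(n)<ne^{-3r}$. The other sign is symmetric.
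\end{proof}

\subsection{The bad event}\label{sub:bad}
For large $a$ and $2a\le b\le4a$, let $\cB(a,b):=\cB_1\cup\cB_2\cup\cB_3\cup\cB_4$, where
\begin{align*}
\cB_1&:=\{M_k>r\text{ for some }1\le k\le m\},\\
\cB_2&:=\{\ot_m\le e^{4a}\}\cup\bigcup_\pm\{W_\pm\text{ has range at most }5a\text{ on }[0,T_m^\pm]\},\\
\cB_3&:=\cG(a)\cap\{|\mu(a,b)|\le20r\},\\
\cB_4&:=\cG(a)\cap\{\eqref{occ}\text{ fails for some sign and some }1\le n\le e^{4a}\}.
\end{align*}
These events do not depend on $u$. The first three belong to $\cH_m$. For $\cB_3$, this is because on $\cG(a)$ the first $m$ pieces of $W_\pm$ determine $\rho_\pm$ on $[0,5a]$.

\begin{lemma}\label{compare}
Let $a$ be large, $2a\le b\le4a$ and $-e^a\le u\le0$. Outside $\cB(a,b)$, the event $\cP_u(b)$ coincides with $\cP_u(a)\cap\Pi(a,b)$. If $u=-e^a$, it also coincides there with $\Pi(a,b)$.
\end{lemma}

\begin{proof}
Outside $\cB(a,b)$ the environment is good, \eqref{occ} holds, $|\mu(a,b)|>20r$, and the walk stays in $(-m,m)$ up to time $e^{4a}$. Also $O_+(n)+O_-(n)\ge n/2$, since $S_k\ne0$ for odd $k$. By \eqref{sizes}, for $1\le n\le e^{4a}$ we get $|A_n|\le ne^r$ and
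\begin{equation}\label{signA}
\pm\Delta(\log n)>15r\quad\Longrightarrow\quad\pm A_n\ge ne^{-r}\big(\tfrac12-e^{-3r}\big)-ne^{-2r}\ge ne^{-2r}.
\end{equation}

Suppose that $\mu(a,b)>20r$. Then $\Pi(a,b)$ holds, and $\Delta>15r$ on $[a-5r,b]$. So $A_n>0$ whenever $\log n\in[a-5r,b]$, and $\cP_u(b)$ holds if and only if $\cP_u(a)$ does. If $u=-e^a$, both hold, because $|A_n|\le ne^r<e^a$ when $\log n<a-5r$.

Suppose that $\mu(a,b)<-20r$. Then $\Pi(a,b)$ fails. Choose an integer $n$ such that $\log n$ lies in $[a+2r,b]$ and is within $5r$ of a point where $\Delta=\mu(a,b)$. By \eqref{signA}, $A_n\le-ne^{-2r}\le-e^a\le u$. So $\cP_u(b)$ fails as well.
\end{proof}

\subsection{Probability of the bad event}\label{sub:proba}
We do not yet know the order of $\PP[\cP_u(\ell)]$, so we bound the error in terms of
\[
\Lambda_u(a):=\max\Big\{1,\ \sup_{0\le\ell\le a}\ell^\theta\,\PP[\cP_u(\ell)]\Big\}.
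\]
This quantity is finite and nondecreasing in $a$. It equals $a^\theta$ when $u=-\infty$ and $a\ge1$.

\begin{lemma}\label{bad}
For large $a$, $2a\le b\le4a$, $L\ge b$ and $u\in[-\infty,0]$,
\[
\PP\big[\cP_u(a)\cap\cB(a,b)\cap\Pi(b,L)\big]\le C\Lambda_u(a)\,a^{-2\e}L^{-\theta}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda:=\Lambda_u(a)$. The event $\Pi(b,L)$ depends only on $(W_+,W_-)$. So Lemmas \ref{quenched} and \ref{sign}(b) give $\PP[\cB_4\cap\Pi(b,L)]\le Cae^{-r}(b/L)^\theta$, which is small enough. Moreover $\cP_u(a)\subset\cQ_m$ by \eqref{Q} and \eqref{sizes}. It remains to bound $\PP[E\cap\Pi(b,L)]$, where
\[
E:=\cQ_m\cap(\cB_1\cup\cB_2\cup\cB_3)\in\cH_m .
\]

\smallskip\noindent{\bf First step:} moments on $\cQ_k$.

Let $1\le k\le m$. By \eqref{Q} and Lemma \ref{conf}, $\PP(\cQ_k)\le C\Lambda\ell_k^{-\theta}\le C\Lambda a^\e k^{-\theta/2}$. Hence
\begin{equation}\label{sumQ}
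\sum_{i=0}^{k-1}\PP(\cQ_i)\le C\Lambda a^\e k^{1-\theta/2}.
\end{equation}
Let $\chi:=k\wedge\inf\{i:\cQ_i\text{ fails}\}$. This is an $(\cH_i)$-stopping time, equal to $k$ on $\cQ_k$, and $\E\chi$ is the sum in \eqref{sumQ}. Given $(U_n)$ and $W_\mp$, the time $T_\chi^\pm$ is a stopping time of $W_\pm$. Doob's inequality and Wald's identities give
\[
\E\Big[\sup_{s\le T_\chi^\pm}W_\pm(s)^2\Big]\le4\,\E T_\chi^\pm=4\sigma^2\,\E\chi .
\]
Therefore
\begin{equation}\label{mom}
\E\big[\un_{\cQ_k}(k+Z_k^2)\big]\le C\Lambda a^\e k^{1-\theta/2},\qquad1\le k\le m .
\end{equation}

\smallskip\noindent{\bf Second step:} probability of $E$.

Since $M_{i+1}$ is independent of $\cH_i$, \eqref{sumQ} and \eqref{beta} yield
\[
\PP(\cQ_m\cap\cB_1)\le\sum_{i=0}^{m-1}\PP(\cQ_i)\,\PP(M_1>r)\le C\Lambda a^\e m^{1-\theta/2}r^{-p}\le C\Lambda a^{2\e-\theta-\beta}.
\]
The event $\cB_2$ is negligible, by Lemma \ref{conf} and \eqref{sizes}. For $\cB_3$, take $k:=\lceil r^2\rceil\le m$ and use $\cQ_m\subset\cQ_k\in\cH_k$. Lemma \ref{tie} and \eqref{mom} give
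\[
\PP(\cQ_m\cap\cB_3)\le C\Big(\frac ra\Big)^{9/10}\E\Big[\un_{\cQ_k}\Big(1+\frac{Z_k^2}k\Big)\Big]
\le C\Lambda a^{\e-\theta}\Big(\frac ra\Big)^{9/10-\theta}.
\]
As $9/10-\theta>1/2$ and $\beta/2=5\e$, these three bounds imply
\begin{equation}\label{PE}
\PP(E)\le C\Lambda a^{2\e}\,a^{-\theta-5\e}.
\end{equation}

\smallskip\noindent{\bf Third step:} the scales beyond $b$.

Since $b^2\le Cm$, \eqref{mom} gives $\E[\un_{\cQ_m}(b+Z_m)^2]\le C\Lambda a^{2\e}a^{2-\theta}$. By H\"older's inequality and \eqref{PE},
\[
\E\big[\un_E(b+Z_m)^\theta\big]\le\PP(E)^{1-\theta/2}\,\E\big[\un_{\cQ_m}(b+Z_m)^2\big]^{\theta/2}
\le C\Lambda a^{2\e-5\e(1-\theta/2)}.
\]
This is at most $C\Lambda a^{-2\e}$, because $1-\theta/2>4/5$. Lemma \ref{sign}(b) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub:end}
We prove the theorem with $\delta:=2\e/3$. The symbol $\ominus$ denotes symmetric difference.

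\smallskip\noindent{\bf First step:} summing over scales.

Let $a$ be large, $-e^a\le u\le0$ and $L\ge2a$. Let $J\ge1$ be the integer with $2^Ja\le L<2^{J+1}a$. Put $a_j:=2^ja$ for $0\le j<J$ and $a_J:=L$, so that $2a_j\le a_{j+1}\le4a_j$. Consider
\[
F_j:=\cP_u(a_j)\cap\Pi(a_j,L),\qquad0\le j\le J,
\]
and note that $F_J=\cP_u(L)$. Both $F_j$ and $F_{j+1}$ are contained in $\cP_u(a_j)\cap\Pi(a_{j+1},L)$. By Lemma \ref{compare}, they coincide outside $\cB(a_j,a_{j+1})$. Applying Lemma \ref{bad} and summing a geometric series, we obtain
\begin{equation}\label{tele}
\PP\big[\cP_u(L)\ominus\big(\cP_u(a)\cap\Pi(a,L)\big)\big]\le C\Lambda_u(L)\,a^{-2\e}L^{-\theta}.
\end{equation}
If $u=-e^a$, Lemma \ref{compare} also gives $F_1\ominus\Pi(a,L)\subset\cB(a,a_1)\cap\Pi(a_1,L)$. Lemma \ref{bad}, applied with $-\infty$ in place of $u$, bounds the probability of this event. Thus
\begin{equation}\label{tele2}
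\PP\big[\cP_u(L)\ominus\Pi(a,L)\big]\le C\big(a^\theta+\Lambda_u(L)\big)a^{-2\e}L^{-\theta}\qquad\text{if }u=-e^a .
\end{equation}

\smallskip\noindent{\bf Second step:} upper bound, and proof of (ii).

Let $u=-e^a$. For $2a\le\ell\le L$, we combine \eqref{tele2} at $\ell$, Lemma \ref{sign}(a) and \eqref{Phibounds} to get
\[
\ell^\theta\,\PP[\cP_u(\ell)]\le Ca^\theta+Ca^{-2\e}\Lambda_u(L).
\]
This is trivially true for $\ell\le2a$ as well. So $\Lambda_u(L)\le Ca^\theta+Ca^{-2\e}\Lambda_u(L)$. As $\Lambda_u(L)$ is finite, it follows that $\Lambda_u(L)\le Ca^\theta$ for large $a$ and all $L$. Now \eqref{tele2} becomes
\begin{equation}\label{sym}
\PP\big[\cP_{-e^a}(L)\ominus\Pi(a,L)\big]\le Ca^{-2\e}(a/L)^\theta,\qquad L\ge2a .
\end{equation}
Take $a=\log|u|$ and $L=\log N$. Then \eqref{sym}, Lemma \ref{sign}(a) and \eqref{Phibounds} give the estimate in (ii). Moreover, since $\cP_u(\ell)$ decreases as $u$ increases,
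\begin{equation}\label{apriori}
\sup_L\Lambda_u(L)<\infty\qquad\text{for every real }u\le0 .
\end{equation}

\smallskip\noindent{\bf Third step:} existence of $K(u)$.

Fix $u\le0$. Let $a$ be large with $e^a\ge|u|$, and let $L\ge a^3$. The event $E_a:=\cP_u(a)\cap\{\ot_m>e^a\}$ belongs to $\cH_m$, and $\cP_u(a)\setminus E_a\subset\cB(a,2a)$. By \eqref{tele}, Lemma \ref{bad} and \eqref{apriori},
\[
\big|\PP[\cP_u(L)]-\PP[E_a\cap\Pi(a,L)]\big|\le C_ua^{-2\e}L^{-\theta}.
\]
Doob's inequality gives $\E[(a+Z_m)^{2\theta}]\le Cm^\theta$, and $(m/L)^\theta\le a^{-(1-\e)\theta}\le a^{-2\e}$. So Lemma \ref{sign}(c) shows that
\[
\big|L^\theta\,\PP[\cP_u(L)]-K(E_a,a)\big|\le C_ua^{-2\e}\qquad\text{for all }L\ge a^3 .
\]
By Cauchy's criterion, $L^\theta\PP[\cP_u(L)]$ has a finite limit $K(u)$, and $|K(u)-K(E_a,a)|\le C_ua^{-2\e}$. Choosing $a=L^{1/3}$, we find $|L^\theta\PP[\cP_u(L)]-K(u)|\le C_uL^{-\delta}$ for large $L$. Letting $N\to\infty$ in (ii) now gives $K(u)\sim\kappa(\log|u|)^\theta$.

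\smallskip\noindent{\bf Fourth step:} positivity of $K(u)$.

Since $K(u)\ge K(0)$, it suffices to treat $u=0$. Fix $a$ so large that the factor $Ca^{-2\e}$ in \eqref{sym} is at most $1/8$, and fix an integer $j$ with $jf(1)\ge e^a$. With quenched probability $\psi:=(\omega_0(1-\omega_1))^j$, the walk starts with $j$ round trips between $0$ and $1$. In that case $A_n>0$ for $1\le n\le2j$, and $A_{2j}\ge e^a$. By the Markov property,
\[
\po[\cP_0(L)]\ge\psi\,\po[\cP_{-e^a}(L)].
\]
The variable $\psi$ is positive and $\cH_1$-measurable. By Lemma \ref{sign}(b) and dominated convergence, there is $h>0$ such that $\PP[\{\psi<h\}\cap\Pi(a,L)]\le\frac18(a/L)^\theta$ for all $L\ge a$. For $L\ge2a$, \eqref{sym} and \eqref{Phibounds} then give
\[
\PP[\cP_0(L)]\ge h\,\PP\big[\cP_{-e^a}(L)\cap\{\psi\ge h\}\big]\ge h\Big(\frac12-\frac18-\frac18\Big)\Big(\frac aL\Big)^\theta .
\]
Hence $K(0)>0$, and Theorem \ref{main} is proved.\qed

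\section{Proof of the change of exponent}\label{sec:fast}

\subsection{Sketch of the proof}
In this section the hypotheses of Theorem \ref{fast} hold, $u\le0$ is fixed, and $q(b):=\PP[\cP_u(b)]$. We must show that $q(b)=b^{-1/2+o(1)}$.

By time $e^b$ the walk has travelled a distance of order $b^2$, where $\log|f|$ is of order $b^{2\gamma}\gg b$. So occupation times no longer matter, and $A_n$ has the sign of the farthest site visited. Whether $x$ is reached before $-x$ is governed by the sign of
\[
\Gamma(x):=\oW_-(\sigma^2x)-\oW_+(\sigma^2x),\qquad x\ge0 .
\]
We are led to the following estimate. Its exponent was found by Ben-Naim and Krapivsky \cite{BK}, and a proof is included in Section \ref{sec:lemmas}.

\begin{lemma}\label{maxima}
Let $g(T):=\PP\big(\oW_+(s)\le1+\oW_-(s)\ \ \forall s\le T\big)$. Then $g(T)=T^{-1/4+o(1)}$ as $T\to\infty$.
\end{lemma}

We use it to compare $q(b)$ with $q(b^\lambda)$ for suitable $\lambda<1$. The upper bound relies on independence, and the lower bound on Harris' inequality.

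\subsection{Typical behaviour}
Fix $\beta\in(0,1/4)$ with $3\beta<2\gamma-1$, and $\e\in(0,\beta/4)$. For large $b$ we now set
\[
m:=\lfloor b^{2+\e}\rfloor,\qquad d:=\lfloor b^{2-2\beta}\rfloor,\qquad r:=b^{1-\beta+\e}.
\]
Then
\begin{equation}\label{gap}
x^\gamma-(x-d)^\gamma\ge2b\qquad\text{for }d\le x\le m .
\end{equation}
Indeed, the left side is at least $d$ if $\gamma\ge1$, and at least $\gamma dm^{\gamma-1}\ge cb^{2\gamma-2\beta-\e}$ if $\gamma<1$.

\begin{lemma}\label{typical}
As $b\to\infty$, the following hold outside a negligible event.

{\rm(a)} $|T_k^\pm-\sigma^2k|\le\sigma^2d$ for all $k\le m$, and $W_\pm$ has range at most $r/2$ on every subinterval of $[0,2\sigma^2m]$ of length at most $2\sigma^2d$.

{\rm(b)} $\ot_m>e^b$, and $\ot_k\le\exp(b^\e\sqrt k)$ for all $1\le k\le m$.

{\rm(c)} For both signs and all integers $x\in(d,m]$, if $\pm\Gamma(x)>3r$ then $\tau(\pm x)<\tau(\mp(x-d))$.
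\end{lemma}

\begin{proof}
Since $M_1$ is bounded, $T_1^\pm$ is at most the exit time of $W_\pm$ from a fixed interval, so it has an exponential moment. Both $d^2/m$ and $r^2/d$ exceed a positive power of $b$. Thus (a) follows from Bernstein's inequality and the Gaussian tail bound.

The first claim of (b) comes from Lemma \ref{conf}. For the second, count the visits to $(-k,k)$ in the excursions up to and including the first one that reaches $k$. By \eqref{exc} and Wald's identity,
\[
\eo\ot_k\le R(k)\sum_{|x|<k}\pi(x)\le4k^2e^{2Z_k}.
\]
By Hoeffding's inequality, outside a negligible event, $Z_k\le b^\e\sqrt k/4$ for all $1\le k\le m$. Markov's inequality and a union bound complete the proof of (b).

For $1\le y\le m$ we have $|\log R(\pm y)-\oW_\pm(T_y^\pm)|\le C+\log m$. So (a) implies $|\log R(\pm y)-\oW_\pm(\sigma^2x)|\le r$ for $y\in\{x-d,x\}$. By \eqref{ruin}, each implication in (c) then fails with quenched probability at most $e^{-r}$.
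\end{proof}

\subsection{Upper bound}
Let $m_0:=\lfloor b^{2-2\e}\rfloor$. Suppose that $\cP_u(b)$ and the conclusions of Lemma \ref{typical} hold. If $\Gamma(x)<-3r$ for an integer $x\in(d,m_0]$, then (b) and (c) show that $n:=\tau(-x)=\ot_x\le e^b$ and $n<\tau(x-d)$. By \eqref{gap}, for large $b$,
\[
A_n\le-e^{x^\gamma}+e^{b+(x-d)^\gamma}\le-(1-e^{-b})e^{x^\gamma}\le u,
\]
a contradiction. So $\Gamma\ge-3r$ at all these integers, and (a) gives $\Gamma\ge-4r$ on $[0,m_0]$.

Define $\Gamma'$ like $\Gamma$, but from the Brownian motions $W_\pm':=W_\pm(T_d^\pm+\cdot)-W_\pm(T_d^\pm)$. By (a), $|W_\pm'-W_\pm|\le r$ on $[0,\sigma^2m]$. Hence $\Gamma'\ge-6r$ on $[0,m_0]$. This last event is independent of $\cH_d$. By scaling and Lemma \ref{maxima}, its probability is $g(\sigma^2m_0/(6r)^2)=b^{-\beta/2+\e+o(1)}$.

Since $\ell_d\le b$, we have $\cP_u(b)\subset\cQ_d\in\cH_d$. By \eqref{Q} and Lemma \ref{conf}, we conclude that, up to a negligible additive term,
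\[
q(b)\le q(\ell_d)\,b^{-\beta/2+\e+o(1)}.
\]
Let $\zeta:=\liminf_{b\to\infty}(-\log q(b)/\log b)$. If $\zeta$ is finite, this inequality gives
\[
\zeta\ge\frac{2(1-\beta)}{2+\e}\,\zeta+\frac\beta2-\e .
\]
Letting $\e\to0$, we get $\zeta\ge1/2$. Thus in all cases $q(b)\le b^{-1/2+o(1)}$.

\subsection{Lower bound}
Let $k:=\lceil r^2\rceil\in(d,m)$ and $\lambda:=1-\beta+3\e<1$. With probability at least $c$, we have $W_-(\sigma^2k)>5r$ and $\oW_+(\sigma^2k)\le r$. The Markov property at time $\sigma^2k$, scaling and Lemma \ref{maxima} give
\begin{equation}\label{margin}
\PP\big(\Gamma>3r\text{ on }[k,m]\big)\ge c\,g(\sigma^2m/r^2)=b^{-\beta/2+\e/4+o(1)}.
\end{equation}
Suppose that this event and the conclusions of Lemma \ref{typical} hold, and let $b^\lambda<\log n\le b$. By (b), $x:=\max_{i\le n}|S_i|$ lies in $[k,m-1]$. By (c), $n<\tau(x+1)<\tau(-(x+1-d))$. So up to time $n$ the walk has stayed in $[-(x-d),x]$, and it has visited $x$. By \eqref{gap}, $A_n\ge e^{x^\gamma}-e^{b+(x-d)^\gamma}>0$. In view of \eqref{margin}, the event
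\[
F:=\{A_n>0\text{ whenever }b^\lambda<\log n\le b\}
\]
therefore has probability at least $b^{-\beta/2}$ for large $b$.

In the construction of Subsection \ref{sub:emb}, each $S_n$ is a nondecreasing function of the independent variables $\omega_x$ and $-U_i$. This follows by induction on $n$, since two walks started at $0$ have the same parity and cannot cross without meeting. As $f$ is increasing, $\cP_u(b^\lambda)$ and $F$ are increasing events in finitely many independent variables. By Harris' inequality \cite{Harris}, they are positively correlated. Their intersection is contained in $\cP_u(b)$, so
\[
q(b)\ge b^{-\beta/2}\,q(b^\lambda)\qquad\text{for large }b .
\]
The function $q$ is positive and nonincreasing. Iterating until the argument falls below a fixed constant gives $q(b)\ge c\,b^{-\beta/(2(1-\lambda))}$. The exponent $\beta/(2(\beta-3\e))$ tends to $1/2$ as $\e\to0$. This proves Theorem \ref{fast}.\qed

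\section{Proofs of Lemmas \ref{sign}, \ref{tie} and \ref{maxima}}\label{sec:lemmas}

For $t\ge0$, let
\[
H_\pm(t):=\inf\{s:W_\pm(s)>t\},\qquad D_t^\pm:=t-\underline W_\pm(H_\pm(t)),\qquad D_t:=\max(D_t^+,D_t^-).
\]
So $D_t^\pm$ is the range of $W_\pm$ on $[0,H_\pm(t)]$, and it is right-continuous and increasing in $t$. From the description of $\rho_w$ after \eqref{rho} and the gambler's ruin formula,
\begin{equation}\label{inverse}
\{\rho_\pm(\ell)\le t\}=\{D_t^\pm\ge\ell\},\qquad\PP(D_t^\pm\ge\ell)=t/\ell\quad\text{for }0<t\le\ell .
\end{equation}

\subsection{Proof of Lemma \ref{sign}}
Let $\cF_t$ be generated by the $U_n$ and by the paths $W_\pm$ stopped at $H_\pm(t)$.

\smallskip\noindent{\bf First step:} a Markov chain with four states.

To each excursion of $W_\pm$ below its running maximum, attach the pair $(t,h)$, where $t$ is the value of the maximum and $h$ is the depth of the excursion. By the theorems of L\'evy and It\^o \cite[Chapters VI and XII]{RY}, these pairs form two independent Poisson processes of intensity $\mathrm dt\,h^{-2}\mathrm dh$. Their union has intensity $2\,\mathrm dt\,h^{-2}\mathrm dh$, and its atoms carry independent fair signs.

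For $t>0$, $D_t^\pm$ is the supremum of $h+t-s$ over the atoms $(s,h)$ of sign $\pm$ with $s\le t$. So $D$ drifts upwards at unit speed, and it jumps to $h$ at each atom $(t,h)$ with $h>D_{t-}$. Starting from a value $y$, it drifts beyond $y'>y$ without jumping with probability $\exp(-\int_y^{y'}2\,\mathrm dz/z)=(y/y')^2$. A jump multiplies it by more than $x\ge1$ with probability $1/x$. Hence, given $\cF_t$, the half-line $[\log D_t,\infty)$ is cut into intervals that $\log D$ alternately drifts through and jumps over, starting with a drift interval. Their lengths are independent exponential variables, of rates $2$ and $1$ respectively, and the jumps carry independent fair signs.

Almost surely, $D^+-D^-$ is piecewise constant and never zero on $(0,\infty)$. Call its sign the {\it leader}. The leader can change only at a jump of $D$, and after each such jump it equals the sign of that jump. Let $t_\ell:=\inf\{t:D_t\ge\ell\}=\rho_+(\ell)\wedge\rho_-(\ell)$. By \eqref{inverse}, $\Delta(\ell)$ has the sign of the leader at time $t_\ell$, unless both $D^+_{t_\ell}$ and $D^-_{t_\ell}$ are at least $\ell$. As $D^+$ and $D^-$ have no common jump, this exception occurs only when $\ell$ is the starting point of a jump that changes the leader, and then $\Delta(\ell)=0$.

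Record at $\log\ell$ the type of the interval containing it ($\mathrm d$ for drift, $\mathrm j$ for jump), together with the leader at time $t_\ell$. Given $\cF_t$, this defines on $[\log D_t,\infty)$ a Markov chain with transitions
\[
(\mathrm d,\pm)\to(\mathrm j,+),\qquad(\mathrm d,\pm)\to(\mathrm j,-),\qquad(\mathrm j,\pm)\to(\mathrm d,\pm),
\]
each of rate $1$. Its invariant law gives mass $1/6$ to each $(\mathrm d,\pm)$ and $1/3$ to each $(\mathrm j,\pm)$. Killed when its sign becomes $-$, the chain has generator
\[
\begin{pmatrix}-2&1\\1&-1\end{pmatrix}
\]
on the states $(\mathrm d,+),(\mathrm j,+)$. The eigenvalues are $-\theta$ and $-\theta'$. So from any initial law, the probability of having sign $+$ throughout a duration $\log x$ is a linear combination of $x^{-\theta}$ and $x^{-\theta'}$.

From the invariant law, this function has value $1/2$ and derivative $-1/6$ at $x=1$, so it is $\Phi$. As $t\downarrow0$ we have $\log(a/D_t)\to\infty$, so the conditional law given $\cF_t$ of the state at $\log a$ tends to the invariant law. This proves (a).

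From the state $(\mathrm d,+)$, the value and derivative at $x=1$ are $1$ and $-1$, so the function is
\[
\Psi(x):=\alpha x^{-\theta}+(1-\alpha)x^{-\theta'},\qquad\alpha:=\frac{5+\sqrt5}{10}\in(0,1).
\]
Set $\Psi:=1$ on $(0,1)$. Then $\Psi(x)\le x^{-\theta}$ for all $x>0$.

\smallskip\noindent{\bf Second step:} conditioning.

Let $t>a$, so that $D_t>a$. By \eqref{inverse}, the sign of $\Delta$ on $(0,D_t]$ is determined by $\cF_t$. On $\Pi(a,D_t)$, the chain starts from $(\mathrm d,+)$ at $\log D_t$. Therefore
\begin{equation}\label{cond}
\PP[\Pi(a,L)\mid\cF_t]=\un_{\Pi(a,L\wedge D_t)}\Psi(L/D_t).
\end{equation}
Let $t^*:=\lfloor a+Z_k\rfloor+1$, which is $\cH_k$-measurable, and $D^*:=D_{t^*}$. On $\{t^*=t\}$ we have $T_k^\pm\le H_\pm(t)$ for both signs. Hence $E\cap\{t^*=t\}\in\cF_t$ for $E\in\cH_k$. Summing \eqref{cond} over the values of $t^*$ gives
\begin{equation}\label{formula}
\PP[E\cap\Pi(a,L)]=\E\big[\un_E\un_{\Pi(a,L\wedge D^*)}\Psi(L/D^*)\big].
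\end{equation}

Let $y\ge2t^*$. If $D^*>y$, then after time $T_k^\pm$ one of the $W_\pm$ hits $t^*-y$ before exceeding $t^*$. It starts from a point of $(-t^*,t^*)$, so $\PP(D^*>y\mid\cH_k)\le4t^*/y$. As $2\theta<1$ and $a\ge1$, it follows that
\begin{equation}\label{Dmom}
\E[(D^*)^v\mid\cH_k]\le C(a+Z_k)^v\qquad\text{for }v\in\{\theta,2\theta\}.
\end{equation}
Part (b) follows from \eqref{formula}, \eqref{Dmom} and $\Psi(x)\le x^{-\theta}$.

For (c), set $K(E,a):=\alpha\,\E[\un_E\un_{\Pi(a,D^*)}(D^*)^\theta]$. We have
\[
\big|\un_{\Pi(a,L\wedge D^*)}\Psi(L/D^*)-\alpha\un_{\Pi(a,D^*)}(D^*/L)^\theta\big|\le(D^*/L)^{2\theta}.
\]
Indeed, if $D^*\le L$ the left side is at most $(D^*/L)^{\theta'}$, and if $D^*>L$ both terms lie in $[0,(D^*/L)^\theta]$. Now \eqref{formula} and \eqref{Dmom} give (c).\qed

\subsection{Proof of Lemma \ref{tie}}
Write $\mu:=\mu(a,b)$. We first show that the law of $\mu$ changes little under small translations. Let $0<y<a$, and let $\rho'$ and $D'$ be the barrier and range processes of the Brownian motion $W':=W_-(H_-(y)+\cdot)-y$. Then $\mu':=\min_{[a,b]}(\rho'-\rho_+)$ has the same law as $\mu$, and
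\[
D_{y+t}^-=\max(D_y^-+t,\,D_t'),\qquad t\ge0 .
\]
Suppose that $D_y^-<a-\rho'(a)$. Since $\rho'$ is $1$-Lipschitz, $D_y^-+\rho'(\ell)<\ell$ for all $\ell\ge a$. By \eqref{inverse}, $\rho_-(\ell)=y+\rho'(\ell)$ for all such $\ell$, and so $\mu=\mu'+y$.

By \eqref{inverse} again, $a-\rho'(a)$ is uniform on $[0,a]$. It is also independent of $D_y^-$. Hence
\[
\PP(\mu\ne\mu'+y)\le\int_0^1\min\Big(1,\frac y{av}\Big)\mathrm dv=\frac ya\Big(1+\log\frac ay\Big)\le C\Big(\frac ya\Big)^{9/10}.
\]
For every real $x$,
\[
\PP(x<\mu\le x+y)=\PP(\mu\le x+y)-\PP(\mu'+y\le x+y)\le\PP(\mu\ne\mu'+y).
\]
Thus $\PP(|\mu|\le y)\le C(y/a)^{9/10}$. This bound is trivial for $y\ge a$, so it holds for all $y>0$.

Finally, the paths $W_\pm(\cdot\vee T_k^\pm)-W_\pm(T_k^\pm)$ are within $Z_k$ of $W_\pm$ in uniform norm. They have the same barriers as the Brownian motions $W_\pm(T_k^\pm+\cdot)-W_\pm(T_k^\pm)$. So $\mu$ is within $2Z_k$ of a copy of $\mu$ that is independent of $\cH_k$. Applying the previous bound with $y+2Z_k$ proves the lemma.\qed

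\subsection{Proof of Lemma \ref{maxima}}
As in Randon-Furling \cite{RF}, we pass to hitting times. The process $X_t:=H_+(1+t)-H_-(t)$ is a symmetric stable process of index $1/2$, started from the independent point $H_+(1)$. For such a process $X^0$ started from $0$, one has $\PP(\sup_{[0,1]}X^0<x)\sim c\,x^{1/4}$ as $x\downarrow0$ \cite[Proposition VIII.2]{Bertoin}. Since $\E[H_+(1)^{1/4}]<\infty$, scaling gives
\begin{equation}\label{stable}
ct^{-1/2}\le\PP\big(X\ge0\text{ on }[0,t]\big)\le Ct^{-1/2},\qquad t\ge1 .
\end{equation}

Let $t_0:=\sqrt T\log T$. If $\oW_+(s)>1+\oW_-(s)$ for some $s\le T$, then $t:=\oW_-(s)$ satisfies $H_+(1+t)<s\le H_-(t)$ and $t\le\oW_+(T)$. So
\[
g(T)\ge\PP\big(X\ge0\text{ on }[0,t_0]\big)-\PP\big(\oW_+(T)>t_0\big)\ge T^{-1/4+o(1)}.
\]

Conversely, if $X_t<0$ and $H_+(1+t)<T$, then $\oW_+>1+t\ge1+\oW_-$ just after time $H_+(1+t)$. Let $\chi$ be the least integer $i$ with $\inf_{[0,i]}X<0$. The event defining $g(T)$ then implies $H_+(1+\chi)\ge T$. Let $j:=\lceil\sqrt T\rceil$. By the subadditivity of $x\mapsto1\wedge x$, Wald's identity and \eqref{stable},
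\begin{align*}
g(T)&\le\PP(\chi>j)+\E\Big[1\wedge\frac{H_+(1+\chi\wedge j)}T\Big]\\
&\le\PP(\chi>j)+\big(1+\E[\chi\wedge j]\big)\,\E\Big[1\wedge\frac{H_+(1)}T\Big]\\
&\le Cj^{-1/2}+Cj^{1/2}T^{-1/2}\le CT^{-1/4}.
\end{align*}
This completes the proof.\qed

\end{document}
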